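\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\def\Om{\Omega}
\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}^{d-1}}
\def\H{\mathcal{H}}
\def\HH{\mathcal{H}^{d-1}}
\def\Ex{\mathcal{E}}
\def\Div{\textup{div}\,}
\def\supp{\textup{spt}\,}
\def\sgn{\textup{sgn}}
\def\sd{\mathbin{\triangle}}

\begin{document}

\title{Lebesgue points of calibrating fields in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgradient of an anisotropic total variation at a function $u$ on $\Om\subset\R^d$ is the divergence of a calibrating field. Chambolle, Goldman and Novaga proved that for $d\le3$ the regular points of the level surfaces of $u$ are Lebesgue points of this field. We show that in every dimension $\HH$-almost every point of the support of $Du$ is a Lebesgue point. On each single level surface the exceptional set has dimension at most $d-2+1/p$, when the divergence is in $L^p$ with $1<p\le\infty$. For $d\ge4$ both results are optimal, and we determine the exact Hausdorff gauges.
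\end{abstract}

\section{Introduction}
This note deals with the pointwise behaviour of the vector fields which describe the subdifferential of an anisotropic total variation. We determine what becomes in higher dimension of a theorem proved by Chambolle, Goldman and Novaga \cite{CGN} in dimensions two and three.

Let $\Om\subset\R^d$ be open, $d\ge2$, let $F(x,\xi)$ be a smooth elliptic anisotropy, and let
\[
J(u):=\int_\Om F(x,Du),\qquad u\in BV(\Om).
\]
If $g\in L^d(\Om)$ belongs to $\partial J(u)$, then $g=-\Div z$ for a field $z$ such that $F^\circ(x,z)\le1$ and $[z,Du]=F(x,Du)$. Here $F^\circ$ is the polar of $F$, and $[z,Du]$ is the pairing of Anzellotti \cite{Anz}. Formally, this means that for every level set $E=\{u>t\}$ or $E=\{u\ge t\}$, with inner normal $\nu^E$,
\begin{equation}\label{zeqnu}
z(x)=\nabla_\xi F(x,\nu^E(x))\qquad\text{on }\partial E .
\end{equation}
As $z$ is only defined almost everywhere, one is led to ask:
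\begin{itemize}
\item does \eqref{zeqnu} hold in the sense of Lebesgue values?
\item how large can the exceptional set be, on one level surface, and on the union $\supp(Du)$ of all of them?
\end{itemize}

It is shown in \cite[Theorem 3.7]{CGN} that a Lebesgue point of $z$ on $\partial E$ belongs to the reduced boundary $\partial^*E$ and satisfies \eqref{zeqnu}. Conversely, if $d\le3$, every point of $\partial^*E$ is a Lebesgue point \cite[Theorem 3.10]{CGN}. In higher dimension, the results we know give \eqref{zeqnu} only in a weaker sense. The averages of $z$ on small balls converge in $L^2(\partial^*E)$, hence almost everywhere along a subsequence of radii; see \cite[Remark 3.2]{CGN}, where the convergence along all radii is left open. Bredies and Holler \cite{BH} define a full trace of $z$ as a limit in $L^1(|Du|)$, and pointwise formulas for the normal trace can be found in \cite{CCDM}. Leonardi and Saracco \cite{LS} prove that, in the plane, a field with maximal normal trace has a classical trace almost everywhere. They also show that the Liouville property behind this result fails for $d\ge4$, so that a blow-up argument cannot suffice in these dimensions.

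\smallskip

Our main result is that, in every dimension, \emph{$\HH$-almost every point of $\supp(Du)$ is a Lebesgue point of $z$ at which \eqref{zeqnu} holds} (Theorem~\ref{thall}). Thus a single $\HH$-negligible set serves for all the level surfaces, of which there may be uncountably many. On each of them, \emph{the exceptional set has dimension at most $d-2+1/d$} (Theorem~\ref{thone}). The assumption $g\in L^d$ can be replaced by $g\in L^p$ for any $1<p\le\infty$. The first result then holds on the union of the level surfaces, and the dimension in the second becomes $d-2+1/p$. For every $d\ge4$ and every $p$, both results are optimal in the scale of Hausdorff gauges (Theorems~\ref{exone} and~\ref{exall}). In particular, \cite[Theorem 3.10]{CGN} is false for $d\ge4$.

The proof relies on Kruzhkov's doubling of variables \cite{Kru}, which was applied to the total variation in \cite{ABCM} to obtain uniqueness. Here we compare $u$ with itself. This bounds the excess of the level surfaces at scale $r$ by the failure of $x\mapsto\sgn(u(x)-u(y))$ to be odd around $y$. A first use of this bound shows that these functions are monotone on most short segments through $y$. The monotonicity then allows us to sum the same bound over all dyadic scales.

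\section{Preliminaries}

\subsection{Sets of finite perimeter and Hausdorff measures}
We refer to \cite{AFP} for the theory of $BV$ functions. As in \cite{CGN}, $\partial E$ is the set of points of $\Om$ where $E$ has neither density $0$ nor density $1$. We denote by $\partial^*E$ the reduced boundary, by $\nu^E$ the inner normal and by $P(E,B)$ the perimeter of $E$ in $B$. We write $B_r=B_r(0)$, $H_\nu:=\{y:y\cdot\nu>0\}$ and $r_k:=2^{-k}$.

A \emph{gauge} is a continuous nondecreasing function $f:(0,\infty)\to(0,\infty)$ with $f(0^+)=0$. The Hausdorff measure $\H^f$ is defined through coverings by balls, a ball of radius $r$ having weight $f(r)$. The following mass transference principle will be used in one of the examples.

\begin{theorem}[Beresnevich--Velani {\cite[Theorem 2]{BeVe}}]\label{mtp}
Let $f$ be a gauge such that $f(r)/r^m$ is monotone, and let $B_{\rho_i}(c_i)$ be balls of $\R^m$ with $\rho_i\to0$. Assume that almost every point of $\R^m$ lies in infinitely many of the balls $B_{f(\rho_i)^{1/m}}(c_i)$. Then $\H^f(B\cap\limsup_iB_{\rho_i}(c_i))=\H^f(B)$ for every ball $B\subset\R^m$.
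\end{theorem}

\subsection{Anisotropies}
Throughout the paper $F:\Om\times\R^d\to[0,\infty)$ is a smooth elliptic anisotropy in the sense of \cite{CGN}. That is, $F$ is positively one-homogeneous in $\xi$ and of class $C^2$ on $\Om\times(\R^d\setminus\{0\})$, and for some $c_0,\delta>0$
\[
c_0|\xi|\le F(x,\xi)\le|\xi|/c_0,\qquad F(x,\cdot)-\delta|\cdot|\ \text{ is convex.}
\]
We do not assume that $F$ is even. The condition $F^\circ(x,\zeta)\le1$ means that $\zeta\cdot\xi\le F(x,\xi)$ for all $\xi$. The letter $\Phi$ stands for such an anisotropy which does not depend on $x$, and $P_\Phi(A,B):=\int_B\Phi(D\chi_A)$.

\begin{lemma}\label{coer}
Let $\Phi^\circ(\zeta)\le1$, and let $n$ minimize $\Psi(\xi):=\Phi(\xi)-\zeta\cdot\xi$ on $\Sp$. Then
\[
\Psi(\nu)\ge\frac\delta8|\nu-n|^2\qquad\forall\nu\in\Sp .
\]
If $A\subset\R^d$ has locally finite perimeter, $\chi_A$ is not constant and $\Psi(D\chi_A)=0$, then $A$ is a half-space with inner normal $n$, and $\zeta=\nabla\Phi(n)$.
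\end{lemma}
\begin{proof}
Since $\Psi\ge0$ and $\Psi-\delta|\cdot|$ is subadditive,
\[
2\Psi(\nu)\ge\Psi(\nu)+\Psi(n)\ge\delta(2-|\nu+n|)\ge\frac\delta4|\nu-n|^2 .
\]
For $A$ as in the statement we get $D\chi_A=n|D\chi_A|$, so that $A$ is a half-space. Moreover $\Psi(n)=0=\min_{\R^d}\Psi$, whence $\nabla\Psi(n)=0$.
\end{proof}

We shall need the classical regularity theorem for almost minimal boundaries \cite{Bom,DS} (see also \cite{Fig}), in the following form.

\begin{theorem}\label{epsreg}
There exist $\e_0,\theta_0,\alpha\in(0,1)$ and $C>0$, depending only on $d$ and $\Phi$, with the following property. Assume that
\[
P_\Phi(A,B_1)\le P_\Phi(A',B_1)+|A\sd A'|\qquad\text{whenever }A\sd A'\Subset B_1,
\]
and that $|(A\sd H_\nu)\cap B_1|\le\e_0$ for some $\nu\in\Sp$. Then $A$ coincides in $B_{\theta_0}$ with the epigraph, in the direction $\nu$, of a function whose $C^{1,\alpha}$ norm is at most $C$.
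\end{theorem}
The theorem is usually stated under a smallness assumption on the excess. In a smaller ball this assumption follows from ours, because the energies of such almost minimizers converge when the sets converge in $L^1$.

\subsection{Pairings and calibrations}
We fix a Borel field $z$ such that $F^\circ(x,z(x))\le1$ for all $x\in\Om$ and $g:=-\Div z\in L^1_{loc}(\Om)$. By mollifying $z$ one sees that, for every set $A$ of locally finite perimeter,
\begin{equation}\label{pair}
\int_A(g\phi-z\cdot\nabla\phi)\,dx\le\int_\Om\phi\,F(x,D\chi_A)\qquad\forall\phi\in C^1_c(\Om),\ \phi\ge0 .
\end{equation}
The left-hand side is the pairing $\langle[z,D\chi_A],\phi\rangle$.

\begin{definition}\label{defcal}
The field $z$ calibrates $A$ if equality holds in \eqref{pair} for all such $\phi$. It calibrates a Borel function $u:\Om\to\R$ if it calibrates all the sets $\{u>t\}$ and $\{u\ge t\}$, $t\in\R$, which we call the level sets of $u$.
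\end{definition}

By lower semicontinuity, an $L^1_{loc}$ limit of calibrated sets is calibrated. Hence, by the coarea formula, $z$ calibrates $u$ whenever $u\in BV(\Om)$, $g\in L^d(\Om)$ and $[z,Du]=F(x,Du)$. This covers the case $g\in\partial J(u)$.

\section{Fine properties of the calibrations}

\subsection{Calibrated sets}
From now on we assume that $z$ calibrates $u$. For a calibrated set $E$, we let $N(E)$ be the set of points $x\in\partial E$ at which the following property \emph{fails}:
\begin{equation}\label{good}
x\in\partial^*E\quad\text{and}\quad\lim_{r\to0}\frac1{r^d}\int_{B_r(x)}\big|z(y)-\nabla_\xi F(x,\nu^E(x))\big|\,dy=0 .
\end{equation}
We set
\[
S:=\bigcup_E\partial E,\qquad N:=\bigcup_EN(E),
\]
where $E$ ranges over all the level sets of $u$. If $u\in BV(\Om)$ and $g\in L^d(\Om)$, then $S=\supp(Du)$ by \cite[Proposition 3.5]{CGN}.

Let $A$ be calibrated. Taking a cut-off function in \eqref{pair} gives
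\begin{equation}\label{perbound}
P(A,B_r(x))\le C\Big(r^{d-1}+\int_{B_{2r}(x)}|g|\,dy\Big)\qquad\text{if }B_{2r}(x)\Subset\Om .
\end{equation}
If $A\sd A'\Subset B$ for a ball $B\Subset\Om$, comparing \eqref{pair} for $A$ and $A'$ gives
\begin{equation}\label{minimal}
\int_BF(x,D\chi_A)\le\int_BF(x,D\chi_{A'})+\int_{A\sd A'}|g|\,dx .
\end{equation}
When a point $x_0\in\Om$ is fixed, we write $A_r:=(A-x_0)/r$, $z_r(y):=z(x_0+ry)$ and $\Phi:=F(x_0,\cdot)$.

\begin{lemma}\label{blowup}
Assume that $r^{1-d}\int_{B_r(x_0)}|g|\,dx\to0$ as $r\to0$.
\begin{itemize}
\item[(i)] Let $A^j$ be calibrated sets and let $t_j\to0$. The sets $A^j_{t_j}$ have locally equibounded perimeters. Along a subsequence, $A^j_{t_j}\to A$ in $L^1_{loc}(\R^d)$ and $z_{t_j}\to\bar z$ weakly-$*$. The field $\bar z$ is divergence free and calibrates $A$ for the anisotropy $\Phi$, and the measures $\Phi(D\chi_{A^j_{t_j}})$ converge weakly-$*$ to $\Phi(D\chi_A)$.
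\item[(ii)] There is $\gamma=\gamma(d,c_0)>0$ such that, if $E$ is calibrated and $x_0\in\partial E$, then $|E_r\cap B_1|\ge\gamma$ and $|B_1\setminus E_r|\ge\gamma$ for all small $r$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Compactness follows from \eqref{perbound}. We have $\Div z_r\to0$ in $L^1_{loc}$, so $\Div\bar z=0$, and $\Phi^\circ(\bar z)\le1$ by convexity. For $0\le\phi\in C^1_c(\R^d)$,
\[
\int\phi\,\Phi(D\chi_A)\le\lim_j\int\phi\,\Phi(D\chi_{A^j_{t_j}})=-\int_A\bar z\cdot\nabla\phi\,dy\le\int\phi\,\Phi(D\chi_A),
\]
by lower semicontinuity, the calibration identity and \eqref{pair}. This proves (i).

(ii) By \eqref{minimal}, the limits in (i) are local minimizers of $P_\Phi$. They therefore satisfy the usual density estimate (see \cite[Lemma 3.3]{CGN}): $|A\cap B_1|\le\gamma$ implies $|A\cap B_{1/2}|=0$. Let $m(r):=|E_r\cap B_1|$. By compactness, for every $\e>0$ and all $r$ small enough, $m(r)\le\gamma$ implies $m(r/2)\le\e$. Suppose that $m(r)\le\gamma$ for a sufficiently small $r$. Taking $\e=\gamma$ we get $m(2^{-k}r)\le\gamma$ for all $k$, and then, $\e$ being arbitrary, $m(2^{-k}r)\to0$. Thus $E$ has density $0$ at $x_0$, a contradiction. The complement is treated in the same way.
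\end{proof}

\subsection{An estimate on the excess}
For $y\in\Om$ we set
\[
v_y(x):=\sgn(u(x)-u(y))=\chi_{\{u>u(y)\}}(x)+\chi_{\{u\ge u(y)\}}(x)-1 .
\]
By the coarea formula, $F(x,Dv_y)$ is the sum of the corresponding measures for these two level sets, and the same is true for any other nonnegative one-homogeneous integrand. In particular,
\begin{equation}\label{calv}
\int_\Om\phi\,F(x,Dv_y)=\int_\Om v_y\,(g\phi-z\cdot\nabla\phi)\,dx\qquad\forall\phi\in C^1_c(\Om).
\end{equation}
Let $\Psi_y(\xi):=F(y,\xi)-z(y)\cdot\xi$, and let $n(y)$ be a Borel selection of a minimum point of $\Psi_y$ on $\Sp$. By Lemma~\ref{coer},
\begin{equation}\label{coery}
\Psi_y(\nu)\ge\frac\delta8|\nu-n(y)|^2\qquad\forall\nu\in\Sp .
\end{equation}
We define the \emph{excess} and the \emph{asymmetry} by
\[
\Ex(y,r):=\frac1{r^{d-1}}\int_{B_r(y)}\Psi_y(Dv_y),\qquad
b(y,r):=\frac1{r^d}\int_{B_{2r}}|v_y(y+h)+v_y(y-h)|\,dh .
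\]
Both are Borel functions of $y$, and $b\le C(d)$.

\begin{proposition}\label{doubling}
For every compact set $K\subset\Om$ there are a compact set $K'\subset\Om$ and a constant $C$ such that, for all small $r$,
\begin{equation}\label{key}
\frac1r\int_K\Ex(y,r)\,dy\le C\int_{K'}(1+|g(y)|)\,b(y,r)\,dy+Cr .
\end{equation}
In particular,
\begin{equation}\label{rough}
\int_K\Ex(y,r)\,dy\le Cr .
\end{equation}
\end{proposition}
\begin{proof}
Let $0\le\eta\in C_c^\infty(\Om)$ be equal to $1$ near $K$, and let $K'\subset\Om$ be a compact neighbourhood of $\supp\eta$. Let $0\le\rho\in C_c^\infty(B_2)$ be even and equal to $1$ on $B_1$. We set $\rho_r:=r^{-d}\rho(\cdot/r)$, $\phi_y(x):=\eta(x)\eta(y)\rho_r(x-y)$ and
\[
I:=\int_\Om\Big(\int_\Om\phi_y\,\big(F(x,Dv_y)-z(y)\cdot Dv_y\big)\Big)dy .
\]
We shall use twice that, if $\kappa$ is an even function supported in $B_{2r}$ with $|\kappa|\le Cr^{-d}$, then
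\begin{equation}\label{even}
\Big|\int\kappa(h)\,v_y(y+h)\,dh\Big|\le Cb(y,r).
\end{equation}

{\it Step 1: upper bound for $I$.} By \eqref{calv},
\[
I=\iint v_y(x)\big[g(x)\phi_y(x)-(z(x)-z(y))\cdot\nabla\phi_y(x)\big]\,dx\,dy .
\]
The term in which the derivative falls on $\rho_r$ is, up to the sign,
\[
\iint\eta(x)\eta(y)\,\sgn(u(x)-u(y))\,(z(x)-z(y))\cdot\nabla\rho_r(x-y)\,dx\,dy .
\]
It vanishes, because the integrand changes sign when $x$ and $y$ are exchanged. Hence
\[
I=\iint v_y(x)\rho_r(x-y)\,\eta(y)\big[\eta(x)g(x)-z(x)\cdot\nabla\eta(x)+z(y)\cdot\nabla\eta(x)\big]\,dx\,dy .
\]
With an error $O(r)$, we may replace $\eta(y)$ by $\eta(x)$ in the first two terms, and $\nabla\eta(x)$ by $\nabla\eta(y)$ in the third. Exchanging $x$ and $y$ in the first two terms, we obtain
\[
I=-\int(\eta^2g-2\eta\,z\cdot\nabla\eta)(y)\Big(\int\rho_r(h)\,v_y(y+h)\,dh\Big)dy+O(r).
\]
By \eqref{even}, $I$ is bounded by the right-hand side of \eqref{key}.

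{\it Step 2: lower bound for $I$.} Fix $y\in\supp\eta$, and let $n:=n(y)$ and $a:=\nabla_xF(y,n)$. Since $F$ is $C^2$, for $|x-y|\le2r$ and $\nu\in\Sp$ we have
\[
F(x,\nu)\ge F(y,\nu)+\big(a\cdot(x-y)\big)(n\cdot\nu)-Cr|\nu-n|-Cr^2 .
\]
By \eqref{coery} and Young's inequality,
\begin{equation}\label{taylor}
F(x,\nu)-z(y)\cdot\nu\ge\frac12\Psi_y(\nu)+\big(a\cdot(x-y)\big)(n\cdot\nu)-Cr^2 .
\end{equation}
We take $\nu=Dv_y/|Dv_y|$ and integrate, first with respect to $\phi_y|Dv_y|$ and then in $y$. The left-hand side gives $I$. The first term on the right gives at least $\frac1{2r}\int_K\Ex(y,r)\,dy$. For the second term, an integration by parts yields
\[
\int\phi_y(x)\big(a\cdot(x-y)\big)\,n\cdot Dv_y=-\eta(y)^2\int\kappa(h)\,v_y(y+h)\,dh+O(r),
\]
where $\kappa(h):=n\cdot\nabla_h[\rho_r(h)\,a\cdot h]$ is a kernel to which \eqref{even} applies. By \eqref{perbound}, the contribution of the last term is at most
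\[
Cr^{2-d}\int_{\supp\eta}\Big(r^{d-1}+\int_{B_{4r}(y)}|g|\,dx\Big)dy\le Cr
\]
in absolute value. Together with Step 1, this proves \eqref{key}.
\end{proof}

The right-hand side of \eqref{key} can be summed over the dyadic scales, thanks to the next result.

\begin{proposition}\label{asym}
Let $K\subset\Om$ be compact. If $k_0$ is large enough, then $\sum_{k\ge k_0}b(\cdot,r_k)\in L^q(K)$ for every $q<\infty$.
\end{proposition}
\begin{proof}
We may assume that $K$ is a closed ball. Let $R_0>0$ be so small that \eqref{rough} holds for $r\le R_0$ and that the open ball $K^+:=K+B_{R_0}$ is compactly contained in $\Om$. For $y\in K$ and $\omega\in\Sp$ we set
\[
v_{y,\omega}(s):=v_y(y+s\omega),\qquad
\Lambda(y,\omega):=\int_0^{R_0}|v_{y,\omega}(s)+v_{y,\omega}(-s)|\,\frac{ds}s .
\]
If $2r_{k_0}\le R_0$, polar coordinates give $\sum_{k\ge k_0}b(y,r_k)\le C\int_{\Sp}\Lambda(y,\omega)\,d\omega$. It is thus enough to show that $\Lambda\in L^q(K\times\Sp)$. In what follows, functions of one variable are said to be monotone or constant if they are so outside a negligible set.

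{\it Step 1: monotonicity on rays.} For a.e.\ $\omega$ we have $v_{y,\omega}\in BV_{loc}(0,R_0)$. For $R\le R_0$, let $V(y,\omega,R)$ be the negative variation of $(n(y)\cdot\omega)\,v_{y,\omega}$ on $(0,R)$. For unit vectors $n,\nu,\omega$, the negative part of $(n\cdot\omega)(\nu\cdot\omega)$ is at most $|\nu-n|^2/4$. Hence, by slicing in polar coordinates (see \cite[Section 3.11]{AFP}) and by \eqref{coery},
\begin{align*}
\int_{\Sp}V(y,\omega,R)\,d\omega
&\le\frac14\int_{B_R(y)\setminus\{y\}}\Big|\frac{Dv_y}{|Dv_y|}(x)-n(y)\Big|^2\frac{d|Dv_y|(x)}{|x-y|^{d-1}}\\
&\le C\sum_{k\ge0}\Ex(y,2^{-k}R).
\end{align*}
By \eqref{rough}, the integral over $K$ of the last sum is at most $CR$. As $v_y$ takes integer values, $V>0$ implies $V\ge|n(y)\cdot\omega|$. Distinguishing the cases $|n(y)\cdot\omega|\le\sqrt R$ and $|n(y)\cdot\omega|>\sqrt R$, we find
\begin{equation}\label{rays}
\big|\{(y,\omega)\in K\times\Sp:V(y,\omega,R)>0\}\big|\le C\sqrt R .
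\end{equation}

{\it Step 2: monotonicity on segments.} Almost every $y\in K$ is a Lebesgue point of $g$ and satisfies $\sum_k\Ex(y,2^{-k}R_0)<\infty$. Fix such a point. For a.e.\ $\omega$ we have $V(y,\omega,R_0)<\infty$ and $n(y)\cdot\omega\ne0$, so that the limit $\bar v(\omega):=v_{y,\omega}(0^+)$ exists. We extend $\bar v$ as a zero-homogeneous function. Then $v_y(y+r\,\cdot)\to\bar v$ in $L^1(B_1)$ as $r\to0$, with bounded total variations by \eqref{perbound}. By lower semicontinuity,
\[
\int_{B_1}\Psi_y(D\bar v)\le\liminf_{r\to0}\Ex(y,r)=0 .
\]
By \eqref{coery}, $D\bar v=n(y)|D\bar v|$, so $\bar v(h)$ is a nondecreasing function of $n(y)\cdot h$. Therefore $(n(y)\cdot\omega)(\bar v(\omega)-\bar v(-\omega))\ge0$ for a.e.\ $\omega$. For these $\omega$, the function $(n(y)\cdot\omega)\,v_{y,\omega}$ is nondecreasing on the whole of $(-R,R)$ as soon as $V(y,\pm\omega,R)=0$.

Let $R(y,\omega)$ be the largest $R\in[0,R_0]$ such that $v_{y,\omega}$ is monotone on $(-R,R)$. By \eqref{rays}, the set where $R(y,\omega)<R$ has measure at most $C\sqrt R$. Consequently
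\begin{equation}\label{logR}
\log\frac{R_0}{R(\cdot,\cdot)}\in L^q(K\times\Sp)\qquad\forall q<\infty .
\end{equation}

{\it Step 3: a one-dimensional estimate.} Fix $\omega$ and a line $y(t)=y_0+t\omega$, and consider $U(t):=u(y(t))$ on the interval $\{t:y(t)\in K^+\}$. Let $(a_i,a_i')$ be the maximal open intervals on which $U$ is constant. They are pairwise disjoint.

Let $t$ be such that $y(t)\in K$ and $R:=R(y(t),\omega)>0$. The function $\sigma(s):=\sgn(U(t+s)-U(t))$ is monotone on $(-R,R)$. Hence it equals a constant $c_+$ immediately to the right of $0$, and a constant $c_-$ immediately to the left. There are three cases.

If $c_+c_-=-1$, then $\sigma$ is odd on $(-R,R)$, and $\Lambda(y(t),\omega)\le2\log(R_0/R)$.

The case $c_+c_-=1$ occurs only for a negligible set of $t$. Indeed, given $\e>0$ and an interval of length less than $\e$, let $T$ be the set of its points $t$ such that $U(t')>U(t)$ for a.e.\ $t'\in(t-\e,t+\e)$. Almost every pair $(t,t')\in T\times T$ satisfies both $U(t')>U(t)$ and $U(t)>U(t')$, so $|T|=0$. The same holds for the opposite inequality.

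If $c_+c_-=0$, then, apart from countably many endpoints, $t$ lies in some $(a_i,a_i')$, and $U(t)$ is the value of $U$ on this interval. By monotonicity of $\sigma$ and maximality of the interval, the zero set of $\sigma$ in $(-R,R)$ is $(a_i-t,a_i'-t)\cap(-R,R)$, and $\sigma$ takes opposite values on its two sides. So, for $0<s<R$, the sum $\sigma(s)+\sigma(-s)$ vanishes unless $s$ lies between $t-a_i$ and $a_i'-t$, in which case it equals $\pm1$.

In conclusion, for a.e.\ $t$ with $y(t)\in K$,
\[
\Lambda(y(t),\omega)\le2\log\frac{R_0}{R(y(t),\omega)}+\sum_i\chi_{(a_i,a_i')}(t)\Big|\log\frac{t-a_i}{a_i'-t}\Big| .
\]
By scaling, the integral of the $q$-th power of the last sum is $C_q\sum_i(a_i'-a_i)\le C_q\,\textup{diam}\,K^+$. We conclude by Fubini's theorem and \eqref{logR}.
\end{proof}

\subsection{The size of the set of non-Lebesgue points}
We first give a pointwise criterion for \eqref{good}. Steps 2 and 4 of its proof follow the blow-up argument of \cite[Theorem 3.7]{CGN}. The penalization in Step 3 is in the spirit of the selection principle of \cite{CL}.

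\begin{proposition}\label{criterion}
Let $x_0\in\Om$ be such that, for some $\sigma\in(0,1]$,
\begin{equation}\label{hypg}
\int_{B_r(x_0)}|g|\,dx=O(r^{d-1+\sigma})\qquad\text{as }r\to0,
\end{equation}
and such that
\begin{equation}\label{hypE}
\lim_{k\to\infty}\frac1{r_k^d}\int_{B_{r_k}(x_0)}\Ex(y,r_k)\,dy=0 .
\end{equation}
Then $x_0\notin N$.
\end{proposition}
\begin{proof}
Let $E$ be a level set of $u$ with $x_0\in\partial E$. Since $r^{d-1}\Ex(y,r)$ is nondecreasing in $r$, \eqref{hypE} holds along all radii $r\to0$.

{\it Step 1: the mean oscillation of $z$ vanishes at $x_0$.} We claim that, for every sequence $t_j\to0$,
\begin{equation}\label{vmo}
\int_{B_1}\int_{B_1}|z_{t_j}(y)-z_{t_j}(y')|\,dy\,dy'\to0 .
\end{equation}
By \eqref{hypE}, if $L_j\to\infty$ slowly enough, the functions
\[
\e_j(y):=L_j^{d-1}\,\Ex(x_0+t_jy,L_jt_j)
\]
tend to $0$ in $L^1(B_1)$. Let $u_j(y):=u(x_0+t_jy)$. For $y\in B_1$ we set
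\[
A_j(y):=\{u_j>u_j(y)\}\ \text{ if }y\notin E_{t_j},\qquad A_j(y):=\{u_j\ge u_j(y)\}\ \text{ if }y\in E_{t_j}.
\]
This set contains $E_{t_j}$ in the first case, and is contained in $E_{t_j}$ in the second.

Fix $0<\lambda<\gamma$. The set of $y\in B_1$ such that $|\{u_j\le u_j(y)\}\cap B_1|<\lambda$ has measure at most $\lambda$, and the same holds for $\{u_j\ge u_j(y)\}$. By Lemma~\ref{blowup}(ii) and Chebyshev's inequality, for $j$ large there are sets $Y_j\subset B_1$ such that $|B_1\setminus Y_j|\le3\lambda$, $\sup_{Y_j}\e_j\to0$, and
\[
|A_j(y)\cap B_1|\ge\lambda,\qquad|B_1\setminus A_j(y)|\ge\lambda\qquad\forall y\in Y_j .
\]
Take any points $y_j,y_j'\in Y_j$. By Lemma~\ref{blowup}(i), along a subsequence, $A_j(y_j)\to A$, $A_j(y_j')\to A'$, $z_{t_j}(y_j)\to\zeta$ and $z_{t_j}(y_j')\to\zeta'$. We have
\[
\int_{B_{L_j}(y_j)}\Psi_{x_0+t_jy_j}(D\chi_{A_j(y_j)})\le\e_j(y_j)\to0 .
\]
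The integrands converge uniformly on $\Sp$ to the nonnegative convex function $\Phi(\xi)-\zeta\cdot\xi$, and the perimeters are locally bounded. Hence $\Phi(D\chi_A)=\zeta\cdot D\chi_A$. By Lemma~\ref{coer}, $A$ is a half-space, and its inner normal $n$ satisfies $\zeta=\nabla\Phi(n)$. The same holds for $A'$ and $\zeta'$. Since the level sets of $u_j$ are nested, one of these half-spaces contains the other. They have thus the same normal, and $\zeta=\zeta'$. This shows that the diameter of $z_{t_j}(Y_j)$ tends to $0$. As $z$ is bounded and $\lambda$ is arbitrarily small, \eqref{vmo} follows.

{\it Step 2: flatness.} By Step 1, every weak-$*$ limit of a sequence $z_{t_j}$, $t_j\to0$, is constant, and the convergence is strong in $L^1_{loc}$. By Lemmas~\ref{blowup} and~\ref{coer}, every limit of a sequence $E_{t_j}$ is then a half-space. Its boundary contains the origin, by Lemma~\ref{blowup}(ii). Hence
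\[
\beta(r):=\min_{\nu\in\Sp}|(E_r\sd H_\nu)\cap B_1|\to0\qquad\text{as }r\to0 .
\]

{\it Step 3: the blow-up is unique.} Given a small $r$, let $A$ minimize $P_\Phi(A,B_2)+|A\sd E_r|$ among the sets which agree with $E_r$ outside $B_1$. By \eqref{perbound}, both $E_r$ and $A$ have perimeter at most $C$ in $B_2$. Using \eqref{minimal}, \eqref{hypg} and the Lipschitz continuity of $F$ in $x$, we get
\[
|A\sd E_r|\le P_\Phi(E_r,B_2)-P_\Phi(A,B_2)\le Cr^\sigma .
\]
By the triangle inequality and Step 2, $A$ satisfies the assumptions of Theorem~\ref{epsreg}. Taking the tangent plane to the graph above the origin, we find a half-space $T$ such that $|(A\sd T)\cap B_\theta|\le C\theta^{d+\alpha}$ for all $\theta\le\theta_0$. With $\theta:=r^{\sigma/(d+\alpha)}$, this yields
\[
|(E_r\sd T)\cap B_\theta|\le C\theta^{d+\alpha}.
\]
Let $\tau:=\min\{\theta,\textup{dist}(0,\partial T)\}$. The ball $B_\tau$ lies either in $T$ or in its complement, so Lemma~\ref{blowup}(ii) gives $\gamma\tau^d\le C\theta^{d+\alpha}$. For small $r$ it follows that $\textup{dist}(0,\partial T)\le C\theta^{1+\alpha/d}$, and hence that $\beta(\theta r)\le C\theta^{\alpha/d}$.

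Since $\theta$ is a fixed positive power of $r$, we have proved that $\beta(t)\le Ct^\mu$ for some $\mu>0$ and all small $t$. If $\nu_t$ attains the minimum in $\beta(t)$, we deduce that $|\nu_t-\nu_{t'}|\le Ct^\mu$ for $t/2\le t'\le t$. Thus $\nu_t$ converges to some $\nu$, and $E_t\to H_\nu$ in $L^1_{loc}$ as $t\to0$.

{\it Step 4: conclusion.} Every limit of a sequence $z_{t_j}$ is a constant which calibrates $H_\nu$, and so equals $\bar z:=\nabla\Phi(\nu)$. Hence $z_t\to\bar z$ in $L^1(B_1)$. By Lemma~\ref{blowup}(i), the nonnegative measures $\Phi(D\chi_{E_t})-\bar z\cdot D\chi_{E_t}$ tend to $0$. Lemma~\ref{coer} then gives
\[
\int_{B_1\cap\partial^*E_t}|\nu^{E_t}-\nu|^2\,d\HH\to0 .
\]
As $\liminf_{t\to0}P(E_t,B_1)>0$, we obtain $D\chi_{E_t}(B_1)/|D\chi_{E_t}|(B_1)\to\nu$. So $x_0\in\partial^*E$, $\nu^E(x_0)=\nu$, and \eqref{good} holds.
\end{proof}

For $1<p\le\infty$ we denote by $p'$ the conjugate exponent, and we set
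\[
s_p:=d-2+\frac1p<d-1 .
\]

\begin{lemma}\label{cover}
Let $g\in L^p_{loc}(\Om)$, $1<p\le\infty$. Let $f$ be a gauge such that $f(r)=O(r^{s_p})$ as $r\to0$. Assume that, for every compact set $K\subset\Om$ and $k_0$ large,
\begin{equation}\label{sumf}
\sum_{k\ge k_0}\frac{f(r_k)}{r_k^d}\int_K\Ex(y,r_k)\,dy<\infty .
\end{equation}
Then $\H^f(N)=0$.
\end{lemma}
\begin{proof}
We show that \eqref{hypg} and \eqref{hypE} hold at $\H^f$-a.e.\ $x_0$. If $p=\infty$, \eqref{hypg} holds everywhere. If $p<\infty$, then $\int_{B_r(x_0)}|g|^p\,dx=o(r^{s_p})$ outside a set which is $\H^{s_p}$-negligible \cite[Section 2.4.3]{EG}, hence $\H^f$-negligible. At such points H\"older's inequality gives \eqref{hypg} with $\sigma=(1-1/p)^2$.

Next, fix $\lambda>0$ and a compact set $K_0$ in the interior of $K$, and let
\[
X_k:=\Big\{x\in K_0:\int_{B_{r_k}(x)}\Ex(y,r_k)\,dy\ge\lambda r_k^d\Big\}.
\]
The balls of radius $r_k$ centred at a maximal $r_k$-separated subset of $X_k$ cover $X_k$ and have bounded overlap. For $k$ large, their number is therefore at most $C\lambda^{-1}r_k^{-d}\int_K\Ex(y,r_k)\,dy$. By \eqref{sumf}, $\H^f(\limsup_kX_k)=0$. The set where \eqref{hypE} fails is a countable union of sets of this form.
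\end{proof}

We can now prove the two main theorems.

\begin{theorem}\label{thall}
Let $d\ge2$, let $z$ calibrate $u$, and assume that $\Div z\in L^p_{loc}(\Om)$ for some $p>1$. Then
\[
\HH(N)=0 .
\]
In other words, $\HH$-a.e.\ $x\in S$ is a Lebesgue point of $z$ and has the following property: for every level set $E$ of $u$ with $x\in\partial E$, one has $x\in\partial^*E$, and the Lebesgue value of $z$ at $x$ is $\nabla_\xi F(x,\nu^E(x))$.
\end{theorem}
\begin{proof}
By Propositions~\ref{doubling} and~\ref{asym},
\[
\sum_{k\ge k_0}\frac1{r_k}\int_K\Ex(y,r_k)\,dy\le C\,\big\|1+|g|\big\|_{L^p(K')}\Big\|\sum_{k\ge k_0}b(\cdot,r_k)\Big\|_{L^{p'}(K')}+C<\infty .
\]
We apply Lemma~\ref{cover} with $f(r)=r^{d-1}$.
\end{proof}

\begin{corollary}
Let $u\in BV(\Om)$, $\Div z\in L^d(\Om)$, $F^\circ(x,z)\le1$ and $[z,Du]=F(x,Du)$. Then $\HH$-a.e.\ point of $\supp(Du)$ is a Lebesgue point of $z$, and the Lebesgue values of $z$ satisfy
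\[
z(x)=\nabla_\xi F\Big(x,\frac{Du}{|Du|}(x)\Big)\qquad\text{for $|Du|$-a.e. }x\in\Om .
\]
\end{corollary}
\begin{proof}
In this case $S=\supp(Du)$. For a.e.\ $t$, the normal to $\{u>t\}$ equals $Du/|Du|$ at $\HH$-a.e.\ point of the reduced boundary. The identity then follows from Theorem~\ref{thall} and the coarea formula.
\end{proof}

\begin{theorem}\label{thone}
Let $d\ge2$, let $z$ calibrate the set $E$, and assume that $\Div z\in L^p_{loc}(\Om)$ with $1<p\le\infty$. Then $\H^f(N(E))=0$ for every gauge $f$ such that
\begin{equation}\label{dini}
\int_0^1\Big(\frac{f(r)}{r^{\,d-2+1/p}}\Big)^{p'}\frac{dr}r<\infty .
\end{equation}
In particular, the Hausdorff dimension of $N(E)$ is at most $d-2+1/p$.
\end{theorem}
\begin{proof}
We take $u=\chi_E$, so that $N=N(E)$ and $v_y=\chi_E-\chi_E(y)$. Let $K,K'$ be as in Proposition~\ref{doubling}. Since $E$ has locally finite perimeter, $\int_{K'}b(y,r)\,dy\le Cr$. Let $G^*$ be the nonincreasing rearrangement of $(1+|g|)\chi_{K'}$, and let $G^{**}(r):=\frac1r\int_0^rG^*dt$. As $0\le b\le C$, we have
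\[
\int_{K'}(1+|g|)\,b(y,r)\,dy\le Cr\,G^{**}(r).
\]
Setting $\psi_k:=f(r_k)\,r_k^{-s_p}$, we deduce from \eqref{key} that
\[
\frac{f(r_k)}{r_k^d}\int_K\Ex(y,r_k)\,dy\le C\,\psi_k\,r_k^{1/p}\big(G^{**}(r_k)+1\big).
\]
The function $G^{**}$ is nonincreasing, and it belongs to $L^p(0,\infty)$ by Hardy's inequality. Hence the sequence $r_k^{1/p}(G^{**}(r_k)+1)$ is in $\ell^p$. Since $f$ is monotone, \eqref{dini} is equivalent to $(\psi_k)\in\ell^{p'}$, and it implies $f(r)=O(r^{s_p})$. So \eqref{sumf} holds, and Lemma~\ref{cover} applies.
\end{proof}

\subsection{Counterexamples}
We show that Theorems~\ref{thall} and~\ref{thone} cannot be improved when $d\ge4$. Here $\Om=\R^d$, and $F=\Phi$ is any smooth elliptic anisotropy independent of $x$. We write $m:=d-1\ge3$, $x=(x',x_d)$ and $\bar z:=\nabla\Phi(e_d)$.

The building block is a variant, confined to a slab, of the counterexample to quadratic rigidity in \cite{LS}. Let $a(t):=t^2(1-t)^2$ for $t\in[0,1]$, let $a(t):=0$ otherwise, and set
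\[
w(x)=(w',w_d):=\Big(-\frac{a'(x_d)\,x'}{m(1+|x'|)^m}\,,\ \frac{a(x_d)}{(1+|x'|)^{m+1}}\Big).
\]
This field is Lipschitz. It is divergence free, because the divergence in $\R^m$ of $x'(1+|x'|)^{-m}$ is $m(1+|x'|)^{-m-1}$. We have $(a')^2\le4a$ and $a\le1/16$. Moreover $2m-2\ge m+1$, and this is where $d\ge4$ is used. It follows that $|w|^2\le(\frac49+\frac1{16})w_d\le w_d$, and therefore
\begin{equation}\label{ball}
|e_d-\tau w|\le1\qquad\forall\tau\in[0,1].
\end{equation}

Fix $\eta\in C_c^\infty(\{|x'|<1/2\})$ with $0\le\eta\le1$ and $\eta=1$ on $\{|x'|\le1/4\}$. For $0<4\rho\le\ell$ we define
\[
W_{\rho,\ell}(x):=\sum_{c\in\ell\Z^m}\eta\Big(\frac{x'-c}\ell\Big)\,w\Big(\frac{x'-c}\rho,\frac{x_d}\rho\Big).
\]
The terms of this sum have disjoint supports. We call them \emph{blocks} of size $\rho$, with base points $(c,0)$. The field $W_{\rho,\ell}$ is Lipschitz and vanishes outside the open slab $\{0<x_d<\rho\}$. Since $|w'(x)|\le C|x'|^{2-d}$,
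\begin{equation}\label{divW}
|\Div W_{\rho,\ell}|\le C\rho^{d-2}\ell^{1-d}.
\end{equation}

\begin{lemma}\label{stack}
Let $(W_i)$ be translates of fields $W_{\rho_i,\ell_i}$, with pairwise disjoint open slabs and with $\sum_i|\Div W_i|\in L^1_{loc}(\R^d)$. Let $z:=\bar z-\delta\sum_iW_i$. Then $\Phi^\circ(z)\le1$, $\Div z=-\delta\sum_i\Div W_i$, and $z$ calibrates $\{x_d>t\}$ whenever $\{x_d=t\}$ meets none of the slabs.

Moreover, suppose that there are blocks of sizes $\rho\to0$ whose base points are at distance at most $\sqrt d\,\rho$ from a point $x$. Then $x$ is not a Lebesgue point of $z$.
\end{lemma}
\begin{proof}
The vector $\bar z-\delta e_d$ is the gradient at $e_d$ of the convex one-homogeneous function $\Phi-\delta|\cdot|$. Hence $(\bar z-\delta e_d)\cdot\xi\le\Phi(\xi)-\delta|\xi|$, and $\Phi^\circ(z)\le1$ follows from \eqref{ball}. The series of the $W_i$ and of their divergences converge in $L^1_{loc}$. Each $W_i$ vanishes on $\{x_d=t\}$, so that $\int_{\{x_d>t\}}\Div(\phi W_i)\,dx=0$ for $\phi\in C^1_c(\R^d)$. Since $\bar z$ calibrates $\{x_d>t\}$, so does $z$.

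Finally, on the cylinder of radius and height $\rho$ above the base point of a block, $z$ is a rescaled copy of the nonconstant field $\bar z-\delta w$. So the mean oscillation of $z$ on $B_{(2+\sqrt d)\rho}(x)$ does not tend to $0$.
\end{proof}

\begin{theorem}\label{exone}
Let $d\ge4$ and $1<p\le\infty$. Let $f$ be a gauge such that $f(r)/r^{d-1}$ is monotone and \eqref{dini} fails. Then the half-space $E=\{x_d>0\}$ has a calibration $z$ with $\Div z\in L^p_{loc}(\R^d)$, such that the non-Lebesgue points of $z$ have infinite $\H^f$ measure in every ball of $\partial E$. This applies in particular to $f(r)=r^{d-2+1/p}$.
\end{theorem}
\begin{proof}
The sequence $\psi_k=f(r_k)r_k^{-s_p}$ is not in $\ell^{p'}$. By duality there is a sequence $(\e_k)\in\ell^p$ such that $\sum_k\e_k\psi_k=\infty$, and we may assume that $\e_k\ge k^{-2}$. Define $\ell_k$ by
\[
\ell_k^{\,d-1}=r_k^{s_p}/\e_k .
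\]
Since $0<s_p<d-1$, we have $\ell_k\to0$, and $\ell_k\ge4r_k$ for $k\ge k_0$. Given vectors $\tau_k\in[0,\ell_k)^m$, we set
\[
z(x):=\bar z-\delta\sum_{k\ge k_0}W_{r_k,\ell_k}(x'-\tau_k,x_d-r_k).
\]
By \eqref{divW}, the divergence of the $k$-th term is bounded by $C\e_kr_k^{-1/p}$ on its slab $\{r_k<x_d<2r_k\}$. Thus $\Div z\in L^p_{loc}(\R^d)$, and $z$ calibrates $E$ by Lemma~\ref{stack}.

We choose the $\tau_k$ independently and uniformly at random. A given $x'\in\R^m$ is at distance less than $f(r_k)^{1/m}$ from $\tau_k+\ell_k\Z^m$ with probability at least
\[
c(d)\min\{1,f(r_k)/\ell_k^m\}=c(d)\min\{1,\e_k\psi_k\}.
\]
The sum of these numbers diverges. By the Borel--Cantelli lemma and Fubini's theorem, we can fix $(\tau_k)$ so that a.e.\ $x'$ has this property for infinitely many $k$.

We now apply Theorem~\ref{mtp} to the balls $B_{r_k}(c)\subset\R^m$, with $k\ge k_0$, $c\in\tau_k+\ell_k\Z^m$ and $|c|\le k$. Their upper limit $X$ satisfies $\H^f(X\cap B)=\H^f(B)$ for every ball $B\subset\R^m$. We have $f(r)/r^m\to\infty$ as $r\to0$, since otherwise this monotone ratio would be bounded near $0$ and \eqref{dini} would hold. Hence $\H^f(B)=\infty$. By Lemma~\ref{stack}, no point of $X\times\{0\}$ is a Lebesgue point of $z$.
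\end{proof}

\begin{theorem}\label{exall}
Let $d\ge4$, and let $f$ be a gauge such that $f(r)/r^{d-1}\to\infty$ as $r\to0$. Then there exist a continuous function $u\in BV_{loc}(\R^d)$, a calibration $z$ of $u$ with $\Div z\in L^\infty(\R^d)$, and a compact set $X\subset S=\supp(Du)$, such that $\H^f(X)=\infty$ and no point of $X$ is a Lebesgue point of $z$. In particular, $N$ can have dimension $d-1$.
\end{theorem}
\begin{proof}
{\it Step 1: the construction.} Let $\rho_0:=1$, and for $k\ge1$ let $\rho_k:=2^{-(d-1)j_k}$ and $\ell_k:=2^{-(d-2)j_k}$. The integers $j_k\ge2$ will be chosen below, so large that $\ell_k\le\rho_{k-1}$. Notice that $4\rho_k\le\ell_k$ and $\ell_k^{d-1}=\rho_k^{d-2}$.

We define inductively a union $T_k$ of intervals of length $\rho_k$ and a union $Y_k$ of cubes of side $\rho_k$, starting from $T_0=[0,1]$ and $Y_0=[0,1]^m$.
\begin{itemize}
\item We split each interval of $T_{k-1}$ into intervals $[t,t+2\rho_k]$. We put $[t,t+\rho_k]$ in $T_k$, and we place in the slab $\{t+\rho_k<x_d<t+2\rho_k\}$ the field $W_{\rho_k,\ell_k}(x',x_d-t-\rho_k)$.
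\item We split each cube of $Y_{k-1}$ into cubes $c+[0,\ell_k]^m$ with $c\in\ell_k\Z^m$, and we put $c+[0,\rho_k]^m$ in $Y_k$.
\end{itemize}
Let $T:=\bigcap_kT_k$ and $X:=\bigcap_k(Y_k\times T_k)$. The slabs are pairwise disjoint and do not meet $\R^m\times T$. The field $z$ given by Lemma~\ref{stack} has bounded divergence by \eqref{divW}. Each point of $X$ is within $\sqrt d\,\rho_k$ of a base point $(c,t+\rho_k)$ for every $k$, so it is not a Lebesgue point of $z$.

Let $u(x)$ be the value at $x_d$ of the distribution function of a nonatomic probability measure with support $T$. The nontrivial level sets of $u$ are half-spaces bounded by the planes $\{x_d=t\}$, $t\in T$, and all these planes occur. Hence $z$ calibrates $u$, and $X\subset\R^m\times T=S=\supp(Du)$.

{\it Step 2: the measure of $X$.} Let $\mu$ be the probability measure on $X$ which gives the same mass $M_k\rho_k^{d-1}$ to all the cubes of $Y_k\times T_k$. Each cube of generation $k-1$ contains $\rho_{k-1}^d/(2\rho_k^{d-1})$ cubes of generation $k$. Therefore $M_k=2M_{k-1}/\rho_{k-1}$, which does not depend on $j_k$. We can thus choose $j_k$ so large that
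\[
f(r)\ge k\,M_k\,r^{d-1}\qquad\forall r\le\ell_k .
\]
If $\rho_k\le r\le\ell_k$, a ball of radius $r$ meets at most $Cr/\rho_k$ cubes of generation $k$, so its mass is at most $CM_kr^{d-1}$. If $\ell_{k+1}\le r\le\rho_k$, it meets at most $Cr^d/\rho_{k+1}^{d-1}$ cubes of generation $k+1$, so its mass is at most $CM_{k+1}r^d\le2CM_kr^{d-1}$. Hence $\mu(B_r(x))\le Cf(r)/k$ for all $x$ and all $r\le\ell_k$. It follows that $\H^f(X)\ge k/C$ for every $k$.

The last assertion is obtained by taking $f(r)=r^{d-1}\log(1/r)$ for small $r$.
\end{proof}

\begin{remark}\rm
For the total variation and $p\ge d$, these examples also give subgradients of $J$ on the cube $\Om=(-2,2)^d$. It suffices to drop the blocks whose support is not contained in $\Om$, and to multiply $z$ by a cut-off function of $x_d$ which equals $1$ on $[-1,1]$ and has compact support in $(-2,2)$. The resulting field calibrates $u$ and has zero normal trace on $\partial\Om$, so that $-\Div z\in\partial J(u)$.
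\end{remark}

\begin{remark}\rm
No regularity of $g$ can rule out exceptional points when $d\ge4$. The field $z(x)=\bar z-\delta\sum_{k\ge1}w(2^kx-e_d)$ is divergence free and calibrates $\{x_d>0\}$, but the origin is not one of its Lebesgue points.
\end{remark}

\end{document}
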